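\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1}\quad{\it #2.}\ }

\title{\bf Scaling Limits for Populations with Heavy-Tailed Mutations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a population whose members reproduce, mutate and compete, with mutation steps in the domain of attraction of a stable law. Jourdain, M\'el\'eard and Woyczynski proved that, when the population is large and its demography is fast, it is approximated by the solution of a fractional reaction-diffusion equation or, at the critical speed, by a nonlinear superprocess. We give a shorter proof, based on three explicit test functions. A rational function controls the mass at infinity. A logarithm, through the maximum principle, gives uniqueness even where mutations vanish. The stable density gives absolute continuity. Moment estimates for the particle system, derivatives of stochastic flows and Malliavin calculus are no longer needed, and the regularity required of the mutation intensity is weakened.
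\end{abstract}

\section{Introduction}

Individual-based models describe Darwinian evolution through the births, mutations and deaths of individuals who carry a quantitative trait and compete for resources. Their large-population limits were established by Fournier-M\'el\'eard \cite{FM04} and Champagnat-Ferri\`ere-M\'el\'eard \cite{CFM06}, \cite{CFM08}; see \cite{BM15} for an account of the method. Small and frequent mutations with light tails lead to a Laplacian in the limit.

Jourdain, M\'el\'eard and Woyczynski \cite{JMW} treated mutation steps with tails of order $y^{-\alpha}$, $0<\alpha<2$, in a population of size $K$ with individual birth and death rates of order $K^\eta$. Their main theorem concerns $\eta<1$. It states that the population processes are tight, and that their limits solve a reaction-diffusion equation driven by $a(x)D^\alpha$, where $D^\alpha$ is the fractional Laplacian and $a\ge0$ is the mutation intensity. The solution is unique when $a^{1/\alpha}$ and the interaction rates are Lipschitz, and it has a density when $a^{1/\alpha}$ is positive and in $C^3_b$. A companion theorem gives a superprocess limit for $\eta=1$. We prove both theorems again, replacing the three difficult parts of the argument.

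\medskip\noindent
{\it Tightness.} In \cite{JMW}, tightness is obtained for the vague topology and then transferred to the weak topology. This uses moment bounds and an iteration over translated cut-off functions, with a further argument for $\eta=1$. We use the dilated function $x^2/(R^2+x^2)$, on which the mutation operator is $O(R^{-\alpha})$ uniformly in $K$. One supermartingale inequality then gives compact containment in the weak topology for every $\eta$.

\medskip\noindent
{\it Uniqueness.} In \cite{JMW}, the large jumps are removed, the coefficient of a L\'evy-driven stochastic differential equation is mollified, its flow is differentiated twice, and the mollification error is balanced against a H\"older bound on the gradient of the semigroup. We replace $a$ by $a+\eps$ in the resolvent equation. The error is then explicit, and it obviously tends to zero wherever $a>0$. At a zero of $a$ we compare with $\log(1+x^2/\delta^2)$. No derivative of the solution is estimated.

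\medskip\noindent
{\it Densities.} In \cite{JMW}, these come from the Malliavin calculus of \cite{BGJ}. We insert a stable density in the equation, once, and find that the mollifications of the solution are dominated by a locally integrable function.

\medskip
Other known results bear on the last two points. Uniqueness for linear nonlocal Fokker-Planck equations can be reduced to a martingale problem by the superposition principle of R\"ockner, Xie and Zhang \cite{RXZ}. The martingale problem for $aD^\alpha$ has been studied through time changes by Zanzotto \cite{Z02}, K\"uhn \cite{K17}, and Baguley, D\"oring and Kyprianou \cite{BDK}. Densities for jump equations were obtained without Malliavin calculus by Fournier-Printems \cite{FP10} and Debussche-Fournier \cite{DF13}. We use none of these results, and no lemma of \cite{JMW}. Apart from stochastic calculus, we quote only the tightness criteria of Aldous and Jakubowski, the Hille-Yosida theorem, and the description of the generator of a L\'evy process.

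The devices we use have a history. Generation of a semigroup by $aD^\alpha$ for {\it strictly positive} $a$ is a case of the theorems of Dorroh \cite{D66} and Lumer \cite{L73}; the point of Lemma \ref{core} is its treatment of the zeros of $a$. The function $\log(1+x^2/\delta^2)$ is familiar from stability estimates for flows \cite{CDL}, and dilated cut-offs from non-explosion criteria for Feller processes (see \cite[Section 3]{K17}). Freezing a coefficient at the terminal point is the first step of Levi's parametrix method. Bass and Perkins \cite{BP09} showed that this step alone can prove uniqueness (see \cite{H15} for jump processes), and we adapt their idea to absolute continuity. The tail integration in Proposition \ref{gen} comes from \cite{JMW}. So does the plan for the superprocess, which combines Laplace functionals with Dawson's change of measure \cite{D78}.

Section 2 recalls the model and Section 3 states the theorems. Section 4 contains three lemmas, one for each test function. The theorems are proved in Section 5.

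\section{The population process}

Let $M_F$ be the Polish space of finite non-negative measures on $\R$ with the weak topology, and write $\la\nu,f\ra=\int f\,d\nu$. The uniform norm is $\|\cdot\|$, and $C_0$ is the space of continuous functions on $\R$ vanishing at infinity. A time horizon $T>0$ and an exponent $\eta\in(0,1]$ are fixed. The letter $C$ denotes a constant that may change from line to line.

For an integer $K\ge1$, a population with traits $x_1,\dots,x_n$ is represented by $\nu=K^{-1}\sum_i\delta_{x_i}$. Put
$$
b_\nu(x)=b(x,V*\nu(x)),\qquad d_\nu(x)=d(x,U*\nu(x)),\qquad c_\nu=b_\nu-d_\nu .
$$
An individual of trait $x$ gives birth at rate $K^\eta r(x)+b_\nu(x)$ and dies at rate $K^\eta r(x)+d_\nu(x)$. With probability $1-p(x)$ its offspring has trait $x$. Otherwise the offspring has trait $x+h$, where $h$ is drawn from a probability kernel $M_K(x,dh)$. All coefficients are Borel. The assumptions of \cite{JMW} are in force throughout:

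\begin{itemize}
\item {\bf (H1)} The functions $b,d,U,V$ are continuous and non-negative, $U$ and $V$ are bounded, and
$$0\le r\le\bar r,\qquad b\le\bar b,\qquad d(x,z)\le\bar d\,(1+|z|).$$
\item {\bf (H2)} $M_K(x,\cdot)$ is the law of $K^{-\eta/\alpha}H(x)$, where $\alpha\in(0,2)$, the random variable $H(x)$ is symmetric, and, for a bounded function $\sigma\ge0$,
$$
\omega(v):=\sup_{u\ge v}\ \sup_{x\in\R}\Big|u^\alpha\,\PP(|H(x)|\ge u)-\frac{2\sigma(x)}\alpha\Big|\longrightarrow0\quad\hbox{as }v\to\infty.
$$
\end{itemize}
Note that $\omega$ is bounded on $(0,\infty)$, that $c_\nu\le\bar b$, and that $\|c_\nu\|\le C(1+\la\nu,1\ra)$.

Births are dominated by those of a Yule process, so these rules define a non-explosive Markov jump process $\nu^K$. For $f\in C^2_b$, set
\begin{align*}
D_Kf(x)&=K^\eta\int_\R\big(f(x+h)-f(x)\big)M_K(x,dh),\\
B_K^f(\nu)&=\big\la\nu,\;c_\nu f+p\,(r+K^{-\eta}b_\nu)\,D_Kf\big\ra,\\
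G_K^f(\nu)&=K^{-1}\big\la\nu,\;(2K^\eta r+b_\nu+d_\nu)f^2+p\,(r+K^{-\eta}b_\nu)\,D_K(f^2)\big\ra .
\end{align*}
The last two expressions are the jumps of $\la\nu,f\ra$, and their squares, summed against the jump rates. Therefore
\begin{equation}\label{mart}
M^{K,f}_t=\la\nu^K_t,f\ra-\la\nu^K_0,f\ra-\int_0^tB^f_K(\nu^K_s)\,ds
\end{equation}
is a local martingale with bracket $\la M^{K,f}\ra_t=\int_0^tG^f_K(\nu^K_s)\,ds$. It is localized by the times $\tau_N(\nu^K)$, where, for a path $\nu$,
$$\tau_N(\nu)=T\wedge\inf\{t:\la\nu_t,1\ra\ge N\}.$$

\section{Large-population limits}

We first identify the limit of the mutation operator. The fractional Laplacian is normalized as in \cite{JMW}:
$$
D^\alpha f(x)=\int_0^\infty\big(f(x+h)+f(x-h)-2f(x)\big)\frac{dh}{h^{1+\alpha}} .
$$
It maps $C^2_b$ into $C_b$, and $C^2_c$ into $C_0$.

\begin{prop}\label{gen}
For $f\in C^2_b$, $D_Kf\to\sigma D^\alpha f$ uniformly as $K\to\infty$. Moreover, with $C$ independent of $K$, $f$ and $R>0$,
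\begin{equation}\label{scale}
\|D_Kf\|\le CR^{-\alpha}\big(\|f\|+R^2\|f''\|\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $x$ and let $g(h)=\frac12(f(x+h)+f(x-h))-f(x)$. Then $g(0)=0$, $|g|\le2\|f\|$ and $|g'(h)|\le\|f''\|h$ for $h\ge0$. By symmetry, $D_Kf(x)$ and $\sigma(x)D^\alpha f(x)$ both have the form $\int_{(0,\infty)}g\,d\Lambda$, with respective tails
$$
\Lambda([h,\infty))=K^\eta\,\PP\big(|H(x)|\ge K^{\eta/\alpha}h\big)\qquad\hbox{and}\qquad \Lambda([h,\infty))=\frac{2\sigma(x)}{\alpha h^\alpha}.
$$
Both tails are at most $Ch^{-\alpha}$. Replacing $g(h)$ by $g(h\wedge R)$ and applying Fubini's theorem, we get in both cases
$$
\Big|\int g\,d\Lambda-\int_0^Rg'(h)\,\Lambda([h,\infty))\,dh\Big|\le C\|f\|R^{-\alpha}.
$$
This gives \eqref{scale}. Since the tails differ by at most $h^{-\alpha}\omega(K^{\eta/\alpha}h)$, it also gives
$$
\|D_Kf-\sigma D^\alpha f\|\le C\|f\|R^{-\alpha}+\|f''\|\int_0^Rh^{1-\alpha}\,\omega(K^{\eta/\alpha}h)\,dh .
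$$
Let $K\to\infty$, using dominated convergence, and then let $R\to\infty$.
\end{proof}

The limiting mutation intensity is the bounded function
$$a=p\,r\,\sigma,$$
denoted by $\tilde\sigma$ in \cite{JMW}. For uniqueness we only need a condition at its zeros:
\begin{itemize}
\item {\bf (Z)} If $a(z)=0$, there is $C_z<\infty$ such that $a(x)\le C_z|x-z|^\alpha$ for all $x$.
\end{itemize}

The main theorem describes the deterministic regime.

\begin{thm}\label{det}
Let $0<\eta<1$ and let $a$ be continuous. Suppose that $\nu^K_0$ converges in law in $M_F$ to a deterministic measure $\xi_0$.

(i) The laws of $\nu^K$ on $\DD([0,T],M_F)$ are tight. Each limit point is carried by the paths $\xi\in C([0,T],M_F)$ such that, for all $f\in C^2_b$ and $t\le T$,
\begin{equation}\label{pde}
\la\xi_t,f\ra=\la\xi_0,f\ra+\int_0^t\big\la\xi_s,\;c_{\xi_s}f+aD^\alpha f\big\ra\,ds .
\end{equation}

(ii) Suppose that $b(x,z)$ and $d(x,z)$ are Lipschitz in $z$, uniformly in $x$, and that (Z) holds. Then \eqref{pde} has exactly one solution with $\sup_{t\le T}\la\xi_t,1\ra<\infty$, and $\nu^K$ converges to it in law.

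(iii) Suppose that $a$ is locally H\"older continuous on $\{a>0\}$. Then, for every solution of \eqref{pde} with bounded mass and every $t\in(0,T]$, the restriction of $\xi_t$ to $\{a>0\}$ has a Lebesgue density.
\end{thm}

\noindent{\it Remark 3.1.} This contains Theorem 3.2 of \cite{JMW}. There, (i) assumes in addition that $\sup_K\E\la\nu^K_0,1\ra^3<\infty$. Part (ii) assumes that $a^{1/\alpha}$ is Lipschitz, which implies (Z). Part (iii) assumes that $a>0$ everywhere and $a^{1/\alpha}\in C^3_b$, so that $a$ is locally Lipschitz.

\medskip
For $\eta=1$ the demographic noise survives in the limit.

\begin{thm}\label{sto}
Let $\eta=1$ and let $a$ be continuous. Suppose that $\nu^K_0$ converges in law in $M_F$ to a possibly random $X_0$, and that $\sup_K\E\la\nu^K_0,1\ra^4<\infty$.

(i) The laws of $\nu^K$ on $\DD([0,T],M_F)$ are tight. If $r$ is continuous, each limit point is the law of a continuous process $X$ with $\sup_{t\le T}\E\la X_t,1\ra^4<\infty$ and such that, for all $f\in C^2_b$,
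\begin{equation}\label{mp1}
M^f_t=\la X_t,f\ra-\la X_0,f\ra-\int_0^t\big\la X_s,\;c_{X_s}f+aD^\alpha f\big\ra\,ds
\end{equation}
is a continuous martingale with
\begin{equation}\label{mp2}
\la M^f\ra_t=2\int_0^t\la X_s,rf^2\ra\,ds .
\end{equation}

(ii) If (Z) holds and $\inf r>0$, the law of a continuous solution of \eqref{mp1}--\eqref{mp2} is determined by the law of $X_0$.
\end{thm}

\noindent{\it Remark 3.2.} This is Theorem 3.3 of \cite{JMW}, with (Z) in place of the Lipschitz condition and with one correction. Continuity of $r$ is not listed there, but the identification of the limit can fail without it. Take $p=b=d=0$, $r=1+{\bf 1}_{(0,\infty)}$, and $K$ initial individuals of trait $1/K$. The limit is $m_t\delta_0$, where $m$ is a Feller diffusion with bracket $4\int_0^tm_s\,ds$, whereas \eqref{mp2} would give $2\int_0^tm_s\,ds$. We use the continuity of $r$ only to identify the bracket.

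\section{Auxiliary lemmas}

The first lemma controls both the total mass and the mass far from the origin.

\begin{lem}\label{mass}
Suppose that the laws of $\nu^K_0$ are tight. For each $\eps>0$ there is a compact set $\Gamma\subset M_F$ such that $\PP(\nu^K_t\in\Gamma\hbox{ for all }t\le T)\ge1-\eps$ for all $K$.
\end{lem}

\begin{proof}
Choose a compact set $\Gamma_0\subset M_F$ with $\sup_K\PP(\nu^K_0\notin\Gamma_0)\le\eps/2$. Let $0\le f\in C^2_b$ and $\gamma=(\bar r+\bar b)\sup_K\|D_Kf\|$. By \eqref{mart}, applied to $f$ and to $1$, and because $c_\nu\le\bar b$, the non-negative process
$$e^{-\bar bt}\,\big\la\nu^K_t,\,f+\gamma(T-t)\big\ra,\qquad t\le T,$$
has non-positive drift. Given $\nu^K_0$, it is thus a supermartingale. The maximal inequality yields, for $\lambda>0$,
\begin{equation}\label{maxi}
\PP\Big(\nu^K_0\in\Gamma_0,\ \sup_{t\le T}\la\nu^K_t,f\ra>\lambda\Big)\le\frac{e^{\bar bT}}\lambda\,\sup_{\nu\in\Gamma_0}\la\nu,f+\gamma T\ra .
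\end{equation}
For $f=1$, choose $\lambda=N$ so large that the right-hand side is at most $\eps/4$. Next take
$$f_R(x)=\frac{x^2}{R^2+x^2}.$$
Then $\gamma\le CR^{-\alpha}$ by \eqref{scale}, and $\la\nu,f_R\ra\downarrow0$ uniformly on $\Gamma_0$ as $R\to\infty$, by Dini's theorem. So, for each $j\ge1$, there is $R_j$ such that the right-hand side of \eqref{maxi} is at most $2^{-j}\eps/4$ when $f=f_{R_j}$ and $\lambda=1/j$. The set
$$\Gamma=\big\{\nu:\ \la\nu,1\ra\le N,\ \ \la\nu,f_{R_j}\ra\le1/j\ \hbox{ for all }j\big\}$$
is closed, and its elements give mass at most $2/j$ to $\{|x|\ge R_j\}$. It is compact by Prokhorov's theorem, and it has the required probability.
\end{proof}

For the other two lemmas we need the stable semigroup. We have $D^\alpha e^{ikx}=-\kappa|k|^\alpha e^{ikx}$ for a constant $\kappa>0$. Let $q_t$ be the even probability density with Fourier transform $e^{-\kappa t|k|^\alpha}$, so that $\dot q_t:=\partial_tq_t=D^\alpha q_t$. Convolution with $q_t$ is a strongly continuous contraction semigroup on $C_0$. Its generator is the closure of $(D^\alpha,C^2_c)$ \cite[Theorem 31.5]{S99}, and we still denote it by $D^\alpha$.

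We use the Hille-Yosida theorem in the following form \cite[Theorem 4.2.2]{EK}. Let $L$ be a densely defined operator on $C_0$ such that $Lf(x)\le0$ whenever $f(x)=\sup f\ge0$. If $I-L$ has dense range, then $L$ is closable and its closure generates a strongly continuous semigroup of positive contractions.

\begin{lem}\label{core}
Let $a\ge0$ be bounded and continuous, and assume (Z). Then the closure $A$ of $(aD^\alpha,C^2_c)$ generates a strongly continuous semigroup $(P_t)$ of positive contractions on $C_0$.
\end{lem}

\begin{proof}
Only the density of the range needs proof. Let $\mu$ be a finite signed measure such that $\la\mu,u-aD^\alpha u\ra=0$ for all $u\in C^2_c$, and hence for all $u\in\Dom(D^\alpha)$. By the Hahn-Banach theorem, it suffices to show that $\la\mu,f\ra=0$ for each $f\in C_0$.

For $\eps>0$, the map
$$u\longmapsto(I-\eps D^\alpha)^{-1}\Big(\frac{au+\eps f}{a+\eps}\Big)$$
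preserves the closed ball of radius $\|f\|$ in $C_0$, and its Lipschitz constant is at most $\|a\|/(\|a\|+\eps)<1$. Its fixed point $u_\eps$ lies in $\Dom(D^\alpha)$ and satisfies
\begin{equation}\label{res}
u_\eps-(a+\eps)D^\alpha u_\eps=f,\qquad\|u_\eps\|\le\|f\| .
\end{equation}
Consequently
$$
0=\la\mu,u_\eps-aD^\alpha u_\eps\ra=\la\mu,f\ra+\Big\la\mu,\ \frac{\eps}{a+\eps}\,(u_\eps-f)\Big\ra .
$$
The last integrand is bounded by $2\|f\|$, and it tends to $0$ on $\{a>0\}$ as $\eps\to0$. By dominated convergence, it remains to prove that $u_\eps(z)\to f(z)$ whenever $a(z)=0$.

After a translation we may assume $z=0$. Put $\delta=\eps^{1/\alpha}$ and
$$
w_\eps(x)=\log\Big(1+\frac{x^2}{\delta^2}\Big)=2\int_0^\infty(1-\cos kx)\,e^{-\delta k}\,\frac{dk}k .
$$
(Both sides vanish at $0$ and have the same derivative.) Convolution with $q_t$ multiplies $\cos kx$ by $e^{-\kappa tk^\alpha}$, so
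\begin{align*}
D^\alpha w_\eps(x):=\lim_{t\downarrow0}\frac{q_t*w_\eps(x)-w_\eps(x)}t
&=2\kappa\int_0^\infty k^{\alpha-1}e^{-\delta k}\cos kx\,dk\\
&=2\kappa\,\Gamma(\alpha)\operatorname{Re}\big[(\delta-ix)^{-\alpha}\big].
\end{align*}
By (Z), $a(x)+\eps\le C_z|x|^\alpha+\delta^\alpha\le(C_z+1)|\delta-ix|^\alpha$. Hence $(a+\eps)D^\alpha w_\eps\le C$ on $\R$, with $C$ independent of $\eps$.

Let $\gamma>0$. The function $u_\eps-\gamma w_\eps$ tends to $-\infty$ at infinity, so it attains its maximum at some point $y$. Convolution with $q_t$ cannot increase its value at $y$, whence $D^\alpha u_\eps(y)\le\gamma D^\alpha w_\eps(y)$. Then \eqref{res} gives $u_\eps(y)\le f(y)+C\gamma$. Since $w_\eps(0)=0$,
$$
u_\eps(0)\le u_\eps(y)-\gamma w_\eps(y)\le\sup_\R\,(f-\gamma w_\eps)+C\gamma .
$$
As $\eps\to0$, the non-negative functions $w_\eps$ tend to $+\infty$ uniformly outside each neighborhood of $0$, so the supremum tends to $f(0)$. As $\gamma$ is arbitrary, $\limsup_{\eps\to0}u_\eps(0)\le f(0)$. The same argument for $-u_\eps$ and $-f$ gives $\liminf_{\eps\to0}u_\eps(0)\ge f(0)$.
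\end{proof}

The last lemma is a classical estimate, and we include its proof.

\begin{lem}\label{kernel}
For $t>0$ and $x\in\R$,
$$q_t(x)\le C\big(t^{1/\alpha}+|x|\big)^{-1},\qquad|\dot q_t(x)|\le C\big(t^{1/\alpha}+|x|\big)^{-1-\alpha}.$$
\end{lem}

\begin{proof}
For $j=0,1$, Fourier inversion gives
$$\partial_t^jq_t(x)=\frac1\pi\operatorname{Re}\int_0^\infty(-\kappa k^\alpha)^j\,e^{ik|x|-\kappa tk^\alpha}dk .$$
Since $\alpha\pi/4<\pi/2$, Cauchy's theorem lets us integrate along the ray $\arg k=\pi/4$ instead. Thus
$$|\partial_t^jq_t(x)|\le C\int_0^\infty k^{j\alpha}\,e^{-k|x|/\sqrt2}\;e^{-\kappa\cos(\alpha\pi/4)\,tk^\alpha}dk .$$
Dropping one exponential or the other gives the bounds $C|x|^{-1-j\alpha}$ and $C(t^{1/\alpha})^{-1-j\alpha}$.
\end{proof}

\section{Proofs of the theorems}

\paragraph{Proof of Theorem \ref{det}}
There are five steps. The first two also serve for Theorem \ref{sto}, so in them we allow $0<\eta\le1$ and a random initial limit.

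\step1{Tightness}
Fix $f\in C^2_b$. By Proposition \ref{gen}, on each set $\{\la\nu,1\ra\le N\}$ the functions $B^f_K$ and $G^f_K$ are bounded uniformly in $K$, and they converge uniformly to
$$
B^f(\nu)=\la\nu,\,c_\nu f+aD^\alpha f\ra\qquad\hbox{and}\qquad G^f(\nu)=2\,{\bf 1}_{\{\eta=1\}}\la\nu,rf^2\ra .
$$
Let $Y^K=\la\nu^K,f\ra$ and $\tau_N=\tau_N(\nu^K)$. For stopping times $S\le S'\le S+\delta$, the decomposition \eqref{mart} gives
$$\E\big|Y^K_{S'\wedge\tau_N}-Y^K_{S\wedge\tau_N}\big|^2\le C_{N,f}\,(\delta^2+\delta).$$
By Lemma \ref{mass}, $\sup_K\PP(\tau_N<T)\to0$ as $N\to\infty$. Hence $Y^K_{S'\wedge T}-Y^K_{S\wedge T}\to0$ in probability as $\delta\to0$, uniformly in $K,S,S'$. The same lemma shows that the variables $\sup_{t\le T}|Y^K_t|$ are tight. By Aldous' criterion \cite{A78}, these two properties imply that $(Y^K)$ is tight in $\DD([0,T],\R)$.

Jakubowski's criterion \cite[Theorem 3.1]{J86} states that $(\nu^K)$ is tight if the conclusion of Lemma \ref{mass} holds and $(F(\nu^K))$ is tight for all $F$ in a family of continuous functions that separates points and is closed under addition. The maps $\nu\mapsto\la\nu,f\ra$, $f\in C^2_b$, form such a family. So $(\nu^K)$ is tight in $\DD([0,T],M_F)$. Its jumps have size at most $1/K$ in the bounded Lipschitz metric, so every limit point has continuous paths.

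\step2{The limit points}
If $\eta=1$, assume here that $r$ is continuous. Then $G^f$ is continuous on $M_F$, and so is $B^f$. Indeed, if $\nu_n\to\nu$ and $x_n\to x$, then $\delta_{x_n}\otimes\nu_n\to\delta_x\otimes\nu$, so $V*\nu_n(x_n)\to V*\nu(x)$, and likewise for $U$. Thus $c_{\nu_n}\to c_\nu$ boundedly and locally uniformly, which suffices because $(\nu_n)$ is tight.

Take a subsequence converging in law to $X$, and define $M^f$ by \eqref{mp1}. By Skorokhod's representation we may assume that $\nu^K\to X$ a.s., and the convergence is uniform in time since $X$ is continuous. Then, a.s.\ and uniformly on $[0,T]$,
$$M^{K,f}\to M^f,\qquad\la M^{K,f}\ra\to\int_0^\cdot G^f(X_s)\,ds .$$
The map $N\mapsto\tau_N(X)$ is monotone, so it is a.s.\ continuous at each $N$ outside a countable set. For such $N$, $\tau_N(\nu^K)\to\tau_N(X)$ a.s. Stopped at $\tau_N(\nu^K)$, the processes $M^{K,f}$ and $(M^{K,f})^2-\la M^{K,f}\ra$ are martingales bounded uniformly in $K$. Test their increments against bounded continuous functions of the past of $\nu^K$; by bounded convergence, their limits are martingales. Hence $M^f$ is a continuous local martingale with
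\begin{equation}\label{bracket}
\la M^f\ra_t=\int_0^tG^f(X_s)\,ds .
\end{equation}

Now let $\eta<1$. Then $G^f=0$, so $M^f\equiv0$ a.s. There is a countable subset of $C^2_c$ from which every $f\in C^2_b$ can be approximated, together with two derivatives, boundedly and locally uniformly. Almost surely \eqref{pde} holds on this subset, and then on all of $C^2_b$ by dominated convergence. This proves (i).

\step3{Time-dependent test functions}
Let $\xi$ be a solution of \eqref{pde} with bounded mass. Let $\mathcal B$ be either $C^2_b$, with $A=aD^\alpha$, or, when (Z) holds, the domain of the operator $A$ of Lemma \ref{core} with its graph norm. In the second case \eqref{pde} extends to $f\in\mathcal B$, with $Af$ in place of $aD^\alpha f$, by the definition of the closure.

Call $u:[0,t]\to\mathcal B$ {\it admissible} if it is continuous in $\mathcal B$ and continuously differentiable for the uniform norm. For such $u$,
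\begin{equation}\label{time}
\la\xi_t,u_t\ra=\la\xi_0,u_0\ra+\int_0^t\big\la\xi_s,\;\partial_su_s+Au_s+c_{\xi_s}u_s\big\ra\,ds .
\end{equation}
Indeed, for $u_s=\phi(s)f$ with $\phi$ Lipschitz and $f\in\mathcal B$, this is the product rule. By linearity it holds for the piecewise linear interpolations $u^n$ of $u$ in time. As the mesh tends to $0$, $(u^n,\partial_su^n,Au^n)$ converges uniformly to $(u,\partial_su,Au)$.

\step4{Uniqueness}
For $f\in C^2_c$, the function $u_s=P_{t-s}f$ is admissible, and \eqref{time} becomes
$$\la\xi_t,f\ra=\la\xi_0,P_tf\ra+\int_0^t\la c_{\xi_s}\xi_s,\,P_{t-s}f\ra\,ds .$$
Let $\xi$ and $\bar\xi$ be two solutions with mass at most $N$, and let $\|\cdot\|_{\rm TV}$ be the total variation norm. The Lipschitz assumption and the boundedness of $U$ and $V$ give $\|c_{\xi_s}-c_{\bar\xi_s}\|\le C\|\xi_s-\bar\xi_s\|_{\rm TV}$. Subtract the two identities and take the supremum over $f\in C^2_c$ with $\|f\|\le1$:
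$$
\|\xi_t-\bar\xi_t\|_{\rm TV}\le\int_0^t\|c_{\xi_s}\xi_s-c_{\bar\xi_s}\bar\xi_s\|_{\rm TV}\,ds\le C_N\int_0^t\|\xi_s-\bar\xi_s\|_{\rm TV}\,ds .
$$
Gronwall's lemma gives $\xi=\bar\xi$. Together with (i), this proves (ii).

\step5{Densities}
Fix $t\in(0,T]$ and a compact interval $J\subset\{a>0\}$. Since $a$ is bounded, and H\"older continuous near $J$, there is $\beta\in(0,\alpha)$ such that $|a(x)-a(y)|\le C|x-y|^\beta$ for all $x\in\R$ and $y\in J$. For $y\in J$ and $\eps>0$, the function
$$u_s(x)=q_{\eps+a(y)(t-s)}(x-y)$$
is admissible in $C^2_b$, by the Fourier formula for $q$, and
$$(\partial_su_s+aD^\alpha u_s)(x)=\big(a(x)-a(y)\big)\,\dot q_{\eps+a(y)(t-s)}(x-y).$$
Write $\rho=(t-s)^{1/\alpha}+|x-y|$. Since $\inf_Ja>0$, Lemma \ref{kernel} gives $u_0\le C$ and
$$
(\partial_su_s+aD^\alpha u_s+c_{\xi_s}u_s)(x)\le C\big(\rho^{\beta-1-\alpha}+\rho^{-1}\big)\le C\big(1+\rho^{\beta-1-\alpha}\big),
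$$
with constants independent of $\eps$ and of $y\in J$. So \eqref{time} yields
$$
q_\eps*\xi_t(y)\le\Phi(y):=C+C\int_0^t\!\int_\R\big((t-s)^{1/\alpha}+|x-y|\big)^{\beta-1-\alpha}\,\xi_s(dx)\,ds .
$$
Now $\int_\R\rho^{\beta-1-\alpha}\,dy=\frac2{\alpha-\beta}(t-s)^{\beta/\alpha-1}$, which is integrable in $s$. Hence $\Phi\in L^1(J)$. Letting $\eps\to0$, we obtain $\la\xi_t,\phi\ra\le\int_J\phi\,\Phi\,dy$ for every continuous $\phi\ge0$ supported in $J$. So $\xi_t$ is absolutely continuous on the interior of $J$. Countably many such interiors cover $\{a>0\}$, which proves (iii).\hfill$\square$

\paragraph{Proof of Theorem \ref{sto}}
Tightness was proved in Step 1.

\medskip
{\it Identification of the limit.} By Step 2, each limit point satisfies \eqref{mp1}--\eqref{mp2} with local martingales. Let $m_t=\la X_t,1\ra$. By Fatou's lemma, $\E\,m_0^4<\infty$. By It\^o's formula, $e^{-(4\bar b+12\bar r)t}(1+m_t)^4$ is a non-negative local supermartingale, so $\sup_{t\le T}\E\,m_t^4<\infty$. The bracket \eqref{bracket} is then integrable, and $M^f$ is a true martingale. This proves (i).

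\medskip
For (ii), let $\PP$ be the law on $C([0,T],M_F)$ of a solution of \eqref{mp1}--\eqref{mp2}, where we only require the $M^f$ to be local martingales. Write $\tau_N=\tau_N(X)$. By It\^o's isometry, $f\mapsto M^f$ extends to a stochastic integral (\cite[Chapter 2]{W86}, \cite[Section II.5]{P02}): for each predictable $\phi_s(x)$ that is bounded on every $(0,\tau_N]\times\R$, there is a continuous local martingale $M(\phi)$, with $M(f)=M^f$ and
$$\la M(\phi),M(\psi)\ra_t=2\int_0^t\la X_s,r\phi_s\psi_s\ra\,ds .$$
The approximations of Step 3 show that $X$ satisfies \eqref{time} with the additional term $M_t(u)$ on the right.

\medskip
{\it Uniqueness when $c=0$.} Fix $t\le T$ and $0\le f\in C^2_c$. Put $\lambda=\bar r\|f\|$ and $Q_s=e^{-\lambda s}P_s$. By the Riesz theorem, $P_s$ is given by a sub-probability kernel. So, for bounded Borel $g$ on $[0,t]\times\R$, we may define
\begin{equation}\label{mild}
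u_s=Q_{t-s}f+\int_s^tQ_{v-s}\,g_v\,dv .
\end{equation}
For each $s\le t$, almost surely,
\begin{equation}\label{ito}
\la X_s,u_s\ra=\la X_0,u_0\ra+\int_0^s\la X_v,\lambda u_v-g_v\ra\,dv+M_s(u).
\end{equation}
Indeed, if $g\in C([0,t],\Dom(A))$, then $u$ is admissible and $\partial_su+Au=\lambda u-g$. Moreover \eqref{ito} is preserved under bounded pointwise limits in $g$, so it holds for all bounded Borel $g$.

If $0\le u\le\|f\|$, then $g=\lambda u-ru^2$ lies in $[0,\lambda\|f\|]$, and the right-hand side of \eqref{mild} again lies in $[0,\|f\|]$. As $g$ is Lipschitz in $u$ on this range, Picard iteration gives a Borel solution $u\ge0$ of \eqref{mild} with $g=\lambda u-ru^2$. It does not depend on $\PP$. For this choice, let $Y_s$ be the right-hand side of \eqref{ito}. The process $Y$ is continuous and non-negative, and its drift $\int_0^s\la X_v,ru_v^2\ra\,dv$ is half its bracket. Hence $e^{-Y}$ is a bounded martingale, and
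$$\E\big(e^{-\la X_t,f\ra}\,\big|\,X_v,\ v\le s\big)=e^{-\la X_s,u_s\ra}.$$
Laplace functionals determine laws on $M_F$. So $X$ is a Markov process with prescribed transitions, and its law is determined by that of $X_0$.

\medskip
{\it Uniqueness in general.} We use Dawson's change of measure. Since $\inf r>0$, we may set
$$\theta_s=\frac{c_{X_s}}{2r},\qquad Z=\exp\Big(-M(\theta)-\frac12\la M(\theta)\ra\Big).$$
The bracket of $M(\theta)$ is bounded up to $\tau_N$, so $\PP_N=Z_{\tau_N}\PP$ is a probability measure. We have $\la M^f,M(\theta)\ra_t=\int_0^t\la X_s,c_{X_s}f\ra\,ds$. By Girsanov's theorem with $f=1$, the stopped mass $m_{t\wedge\tau_N}$ is a non-negative local martingale under $\PP_N$. The maximal inequality gives
$$\E\,Z_T\ge\PP_N(\tau_N=T)\ge1-\E\Big(1\wedge\frac{m_0}N\Big)\longrightarrow1\qquad(N\to\infty).$$
Thus $\tilde\PP=Z_T\PP$ is a probability measure, equivalent to $\PP$ and with the same initial law. By Girsanov's theorem again, $\tilde\PP$ solves the problem with $c=0$, and the corresponding stochastic integral is $\tilde M(\phi)=M(\phi)+\la M(\phi),M(\theta)\ra$. By the previous case, $\tilde\PP$ is determined by the initial law. The integral $\tilde M(\theta)$ is constructed from the canonical process and $\tilde\PP$ alone, so
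$$\PP=\exp\Big(\tilde M_T(\theta)-\frac12\la\tilde M(\theta)\ra_T\Big)\,\tilde\PP$$
is determined as well.\hfill$\square$

\section{Concluding remarks}

The uniqueness proof is short because the limiting mutation operator is a scalar function times a fixed generator. Equation \eqref{res} then expresses $D^\alpha u_\eps$ in terms of $u_\eps$ and $f$, and no regularity theory is needed. The argument does not apply as it stands when the shape of the mutation tail depends on the trait, for instance through a variable index $\alpha(x)$. Nor does it give the derivative bounds on the semigroup that \cite{JMW} obtains along the way.

Condition (Z) is sufficient for uniqueness, and we do not claim that it is necessary. Finer criteria for the associated stochastic differential equation are given in \cite{Z02} and \cite{BDK}.

\end{document}
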